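\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\kbf}{\mathbf{k}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

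\begin{document}

\title[Density in irregular weight]{Twisting $(\varphi,\Gamma)$-modules and density in irregular weight for split residual representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd and let $\bar\rho$ be a direct sum of $d\geq 2$ mod $p$ characters of the absolute Galois group of $\Q_p$. We prove that the crystabelline lifts of $\bar\rho$ with fixed Hodge--Tate weights are Zariski-dense in the framed deformation space if and only if the weights are not all equal. In particular potentially Barsotti--Tate lifts are dense in every dimension. We deduce this from a density theorem on arbitrarily small neighborhoods of certain points of characteristic $p$ at the boundary of the deformation space. The main tool is a group of analytic symmetries near these points, obtained by cutting and regluing $(\varphi,\Gamma)$-modules. The only global input is the structure of the eigencurve over the boundary of weight space.
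\end{abstract}
\maketitle

\section{Introduction}

Many statements about $p$-adic representations of a local Galois group are proved by interpolation from a Zariski-dense set of de Rham representations. Crystalline representations of varying weight form such a set, by work of Colmez \cite{Col}, Kisin \cite{Kis2}, Chenevier \cite{Ch2}, Nakamura \cite{Nak} and B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP2}. Hellmann and Schraen \cite{HS} showed that one can instead fix the weight and let the inertial type vary. This answered a question of Colmez on $2$-dimensional potentially Barsotti--Tate representations. Their theorem concerns irreducible residual representations of dimension $d$ with $p\nmid 2d$. It was extended by Emerton--Pa\v{s}k\=unas \cite{EP}, and to all residual representations, still for $p\nmid 2d$, in \cite{BIP1}.

These results require the weight to be regular, because the dense set of points comes from automorphic forms on definite unitary groups. They do not apply to potentially Barsotti--Tate representations of dimension $d>2$. Irregular weights also give much smaller deformation spaces. For the weight $(1,0,\dots,0)$ over $\Q_p$, the framed potentially crystalline spaces have dimension $d^2+d-1$ in a space of dimension $2d^2$. See \cite{Bar} for other features of irregular weights.

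In this paper we remove the regularity assumption for split residual representations. Let $p$ be odd, let $\Gcal={\rm Gal}(\bar\Q_p/\Q_p)$ and let $\Fbb$ be a finite field of characteristic $p$. Given $\bar\rho:\Gcal\to\GL_d(\Fbb)$, write $R^\square_{\bar\rho}$ for its framed deformation ring over $W=W(\Fbb)$.

\begin{theo}\label{Thm1}
Let $\bar\rho$ be a direct sum of $d\geq 2$ characters and let $\kbf\in\Z^d$. The crystabelline representations with Hodge--Tate weights $\kbf$ are Zariski-dense in $\Spec R^\square_{\bar\rho}[1/p]$ if and only if the entries of $\kbf$ are not all equal.
\end{theo}

The characters are arbitrary, so $\bar\rho$ may be trivial, and $p$ may divide $d$.

\begin{cor}\label{Cor1}
Let $\bar\rho$ be as above and let $0<r<d$. The potentially Barsotti--Tate lifts in which the weight $1$ has multiplicity $r$ are Zariski-dense. Every lift of $\bar\rho$ to a finite local $W$-algebra with residue field $\Fbb$ is a specialization of a lift to a reduced finite flat $W$-algebra all of whose points of characteristic $0$ are of this kind.
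\end{cor}

Theorem \ref{Thm1} settles the question of weights for these $\bar\rho$. It falls short of a general density theorem: we prove nothing about other residual representations, about proper extensions of $\Q_p$, or about $p=2$.

As observed in \cite{HS}, representations of fixed weight are not dense in the rigid generic fiber. We show that analytic density holds once points of characteristic $p$ are added, and that it is even a local property at some of them. The maximal pro-$p$ quotient $\Pcal$ of $\Gcal$ is free on an inertial element $\tau$ and a Frobenius element $\sigma$. Let $Y$ be the affine space of pairs of matrices $(\rho(\tau),\rho(\sigma))$ with $\rho(\tau)$ diagonal. Put
\begin{equation}\label{polydisc}
\Lambda_n=W[\![u]\!]\langle p/u^n\rangle[1/u],\qquad A_n=\Lambda_n\langle z/u^n\rangle,
\end{equation}
where $z$ is a finite set of variables. Given a point of $Y$ over $\Fbb(\!(u)\!)$, take for $z$ the coordinates centered at a lift of it to $W[\![u]\!][1/u]$. For large $n$ the ring $A_n$ then describes a small neighborhood of the point, in mixed characteristic.

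\begin{theo}\label{Thm2}
Assume that the entries of $\kbf$ are not all equal. Let $\chi_1,\dots,\chi_d:\Pcal\to 1+u\Fbb[\![u]\!]$ be characters such that the $\chi_a(\tau)$ are distinct elements of $(1+u)^{\Z_p}$. Center $A_n$ at $\bigoplus_a\chi_a$, with $n$ large. Then an element of $A_n$ that vanishes at all crystabelline points of weight $\kbf$ is zero.
\end{theo}

The proof has three parts. In section 2 we show that near such a point a $(\phi,\Gamma)$-module splits canonically outside a union of small discs. We twist the summands independently by tame characters and glue the result to the unchanged module on the discs. This resembles the Fenchel--Nielsen twist of a surface group representation. It changes Frobenius slopes and residual representations, but it preserves crystabelline representations and their weights.

In section 3 we use the halo theorem of Liu--Wan--Xiao \cite{LWX} to show that certain twists of a reducible $2$-dimensional representation are irreducible and converge to a split one. The triangulation of such a twist determines a line in its space of extensions with a third character. We prove that this line varies more and more rapidly with that character.

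In section 4 we start from ordinary representations and use twists to enlarge the irreducible block by one dimension at a time. The rapid variation excludes any analytic relation among the resulting points. This induction takes the place of the infinite fern argument of \cite{Ch2}. Throughout we use Bellovin's $(\phi,\Gamma)$-modules over pseudorigid spaces \cite{Bel1,Bel2}.

\medskip
{\bf Notations:} We identify characters of $\Gcal$ with characters of $\Q_p^\times$, sending $p$ to a geometric Frobenius. The cyclotomic character has Hodge--Tate weight $+1$. We put $\Gamma=\Z_p^\times$ and $\gamma=1+p$. We choose $\tau$ in the wild inertia group and $\sigma\in\Gcal$ with images $\gamma$ and $p$ in $\Gcal^{\rm ab}$. By Shafarevich's theorem they freely generate $\Pcal$. A character of $\Q_p^\times$ is \emph{tame} if it is trivial on $1+p\Z_p$; its value at $p$ may be any unit of the coefficient ring. We write $E=\Fbb(\!(u)\!)$, with valuation $v(u)=1$, and $C$ for a completed algebraic closure of $E$.

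\section{Twisting $(\phi,\Gamma)$-modules}

\subsection{The coefficients}
A \emph{pointed base} $A$ is either an affinoid algebra over a finite extension of $E$ together with a rational point, or a ring $A_n$ as in (\ref{polydisc}) together with the point $p=z=0$. The \emph{fiber} of an object over $A$ is its specialization at this point. To \emph{shrink} $A$ is to pass to a smaller neighborhood of the point, which for $A_n$ means increasing $n$. Shrinking makes any given element that vanishes at the point as small as we like. A \emph{classical point} of $A_n$ is a point with values in a finite extension of $\Q_p$.

A $(\phi,\Gamma)$-module over $A$ is a vector bundle on a relative annulus $0<v(X)\leq r$, for $r$ small, with the usual semilinear actions over $\phi(X)=(1+X)^p-1$ and $g(X)=(1+X)^g-1$. It is determined by its restriction to a \emph{fundamental annulus} $J=\{r/p\leq v(X)\leq r\}$, together with the gluing of the two boundary circles by $\phi$. We write $\Rcal(\delta)$ for the rank one module attached to a character $\delta$ of $\Q_p^\times$. We use the following results of \cite{Bel1} and \cite{Bel2}.
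\begin{enumerate}
\item[(B1)] There is an exact tensor functor $\Dbf$, compatible with base change, from continuous representations of $\Gcal$ on finite projective $A$-modules to $(\phi,\Gamma)$-modules. It is given by Tate--Sen descent: $\Dbf(V)$ is the unique descent of $V\otimes_A\tilde\Rcal_A$, where $\tilde\Rcal_A$ is the perfect period ring. One has $\Dbf(\chi)=\Rcal(\chi)$, and $\Dbf$ is the usual functor at classical points.
\item[(B2)] The Herr complex of $\Dbf(V)$ computes the Galois cohomology of $V$. Hence $\Dbf$ is fully faithful, and its image is stable under extensions and direct summands.
\item[(B3)] The Herr complex of a $(\phi,\Gamma)$-module is perfect and commutes with base change.
\end{enumerate}
We call a $(\phi,\Gamma)$-module \emph{Galois} if it is in the image of $\Dbf$. The next lemma is the analogue of a theorem of Kedlaya--Liu \cite{KL} for rigid spaces over $\Q_p$.

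\begin{lem}\label{open}
Let $D$ be a $(\phi,\Gamma)$-module over a pointed base $A$ with fiber $\Dbf(V_0)$. After shrinking, $D=\Dbf(V)$ for a representation $V$ with fiber $V_0$.
\end{lem}
\begin{proof}
Let $J'$ be the circle $v(X)=r/p$ of a fundamental annulus $J$, and consider
\[0\longrightarrow A\longrightarrow\tilde\Rcal_A(J)\xrightarrow{\ \phi-1\ }\tilde\Rcal_A(J')\longrightarrow 0.\]
For $A=\Fbb_p(\!(u)\!)$ these rings consist of Laurent series in $u$ over $\mathbb{C}_p^\flat$, and $\phi$ is the Frobenius on coefficients. Solving Artin--Schreier equations coefficientwise shows that the sequence is exact, and that every element has a preimage of no greater norm. So it has a bounded splitting. For general $A$ the sequence is, modulo $p$, a completed base change of this one. Lift the splitting and correct it by a geometric series, which converges once $p$ is small. Thus the sequence is split exact, with bounds that are unaffected by further shrinking.

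Lift a basis of $V_0$ to $D\otimes\tilde\Rcal_A(J)$. After shrinking we get a basis in which the matrix of $\phi$ is as close to $1$ as we like. By the splitting and successive approximation there is a nearby basis fixed by $\phi$, with the same fiber. Its $A$-span $V$ is the module of $\phi$-invariants, so $\Gcal$ acts continuously on it. Now $D$ and $\Dbf(V)$ are both descents of $V\otimes\tilde\Rcal_A$, and they agree by (B1).
\end{proof}

If $V_0$ factors through $\Pcal$, then so does $V$ after shrinking. Indeed, in a suitable basis it is integral and congruent to $V_0$ modulo topologically nilpotent elements.

\subsection{The action of $\gamma$ in characteristic $p$}
The group $1+\mathfrak m_C$ is a $\Q_p$-vector space. For $\eta\neq1$ in this group put
\[N(\eta)=\{\eta^s-1\mid s\in\Q_p^\times\},\]
a subset of the punctured open unit disc. Let $J$ be a fundamental annulus whose boundary misses $N(\eta)$. Then $N(\eta)\cap J$ is a single $\Gamma$-orbit, compact and without isolated points. For small $\epsilon$ let $N_\epsilon(\eta)\subset J$ be the set of points at distance $\leq\epsilon$ from this orbit. It is a finite union of discs, permuted transitively by $\Gamma$.

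The following proof adapts the standard treatment of $\gamma-1$ on the kernel of $\psi$, see \cite{CC} and \cite[\S3]{Bel2}.

\begin{lem}\label{gamma}
Let $\Omega'$ be a $\Gamma$-stable affinoid subdomain of the punctured open unit disc in characteristic $p$, and let $\eta\neq1$. Then $\gamma-\eta$ is injective with closed image on $\Ocal(\Omega')$. It is bijective if $\Omega'\cap N(\eta)=\emptyset$.
\end{lem}
\begin{proof}
We may work over $C$. The ring $\Ocal(\Omega')$ is free over its subring of $p^n$-th powers, with basis $(1+X)^a$ for $0\leq a<p^n$. Write $\gamma^{p^n}=1+p^ns_n$ in $\Z_p$. As $(\gamma-\eta)^{p^n}=\gamma^{p^n}-\eta^{p^n}$, we have
\[(\gamma-\eta)^{p^n}\big((1+X)^af^{p^n}\big)=(1+X)^a\big((1+X)^{as_n}\gamma^{p^n}(f)-\eta f\big)^{p^n}.\]
The functions $m_s=(1+X)^s-\eta$ with $s\in\Z_p$ form a compact family, and none of them vanishes at a Shilov point of $\Omega'$. So multiplication by $m_s$ is bounded below uniformly in $s$. It is invertible if $\Omega'\cap N(\eta)=\emptyset$. Since $\gamma^{p^n}\to1$ in operator norm, for large $n$ the operators $f\mapsto(1+X)^{s}\gamma^{p^n}(f)-\eta f$ have the same properties. Hence so do $(\gamma-\eta)^{p^n}$ and $\gamma-\eta$.
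\end{proof}

\begin{cor}\label{nonsplit}
Work over a finite extension of $E$.

\noindent{\rm (i)} Let $\eta=\delta'(\gamma)/\delta(\gamma)\neq1$. A non-split extension of $\Rcal(\delta')$ by $\Rcal(\delta)$ has no $\gamma$-equivariant splitting on $N_\epsilon(\eta)$.

\noindent{\rm (ii)} A non-zero map $\Rcal(\delta)\to D$ vanishes nowhere. If $D=\Rcal(\delta')$, it forces $|\delta(p)|=|\delta'(p)|$.
\end{cor}
\begin{proof}
(i) By the lemma, $\gamma$-equivariant splittings on $\Gamma$-stable affinoids are unique, and one exists on the part of $J$ at distance $\geq\epsilon$ from $N(\eta)$. A splitting on $N_\epsilon(\eta)$ would glue with it. By uniqueness the result would commute with $\Gamma$ and $\phi$.

(ii) The zeros in $J$ form a finite $\Gamma$-stable set, and all $\Gamma$-orbits are infinite. A unit $h$ on $J$ is of the form $cX^n(1+h_0)$ with $|h_0|<1$. So if $\phi(h)/h$ is constant, then $n=0$ and the constant has absolute value $1$.
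\end{proof}

\subsection{Construction of the twist}
Put $N=N(1+u)$.

\begin{defn}
A $(\phi,\Gamma)$-module over a pointed base is \emph{aligned} if its fiber is a successive extension of modules $\Rcal(\delta_a)$ with $\delta_a(\gamma)\in(1+u)^{\Z_p}$. The $\delta_a(\gamma)$, which need not be distinct, are its \emph{exponents}.
\end{defn}

If $\eta\neq\eta'$ are exponents, then $N(\eta/\eta')=N$.

\begin{lem}\label{decomp}
Let $D$ be aligned. Let $\Omega'$ be a $\Gamma$-stable rational subset of a relative fundamental annulus whose fiber misses $N$. After shrinking there is a unique $\gamma$-stable decomposition $D|_{\Omega'}=\bigoplus_\eta D_\eta$ such that the fiber of $D_\eta$ is a successive extension of the $\Rcal(\delta_a)$ of exponent $\eta$. It is compatible with $\Gamma$, with $\phi$ and with morphisms.
\end{lem}
\begin{proof}
By Lemma \ref{gamma}, $\gamma-1$ is bijective on $\Hom(\Rcal(\delta_a),\Rcal(\delta_b))|_{\Omega'}$ if the exponents differ. This gives the decomposition of the fiber. Lift it to a decomposition of the underlying module. After shrinking, the off-diagonal blocks of $\gamma$ are arbitrarily small. For the action defined by the diagonal blocks, $\gamma-1$ remains invertible on the off-diagonal homomorphisms, with bounded inverse. By the contraction principle, an automorphism close to $1$ removes the off-diagonal blocks. The same invertibility shows that there are no non-zero $\gamma$-equivariant maps between summands of different exponents. This implies uniqueness and the compatibilities.
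\end{proof}

For $s\in\mu_{p-1}\subset\Z_p^\times$ put $u_s=(1+u)^s-1$. Define subsets of the relative annulus by
\[\Delta=\bigcup_{n,s}\{|\phi^n(X)-u_s|\leq|u|^2\},\qquad \Omega=\bigcap_{n,s}\{|\phi^n(X)-u_s|\geq|u|^2\}.\]
We have $(1+u)^{sg}-1\equiv u_s$ modulo $(p,u^p)$ for $g\in1+p\Z_p$, and $p\geq3$. So, once $p$ is small in $A$, the sets $\Delta$ and $\Omega$ are stable under $\Gamma$ and compatible with $\phi$. They give a rational covering of every fundamental annulus, and the fiber of $\Omega$ misses $N$.

Let $\kappa:\Delta\to\Q_p^\times/(1+p\Z_p)$ be the locally constant function with value $p^{-n}s$ on the piece indexed by $(n,s)$. If $\nu$ is a tame character, then $\nu(\kappa)^{-1}$ times the standard basis is a $(\phi,\Gamma)$-invariant basis of $\Rcal(\nu)|_\Delta$.

Now let $D$ be aligned, and let $\nu=(\nu_\eta)$ be a family of tame $A$-valued characters indexed by its exponents. Lemma \ref{decomp}, transported by $\phi$, gives $D|_\Omega=\bigoplus D_\eta$. We define the \emph{twist} $\Phi_\nu D$ by gluing
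\[D|_\Delta\qquad\text{and}\qquad\bigoplus\nolimits_\eta D_\eta\otimes\Rcal(\nu_\eta)|_\Omega\]
along $\Delta\cap\Omega$, by means of these invariant bases. The shrinking needed for this does not depend on $\nu$.

The following properties are immediate from the construction. The functor $\Phi_\nu$ is exact, with inverse $\Phi_{\nu^{-1}}$. It commutes with change of pointed base and with restriction of scalars from the dual numbers over $A$ to $A$. It does not change $D|_\Delta$. If all $\nu_\eta$ are equal, it is the usual twist by this character. In particular $\Phi_\nu D$ is aligned with the same exponents.

We may also assume that $\gamma-\eta'$ is invertible on $D_\eta$ for all exponents $\eta'\neq\eta$. So if the specialization $D_y$ at another point $y$ of characteristic $p$ is aligned with the same exponents, then $(\Phi_\nu D)_y$ is the twist of $D_y$ by $\nu_y$.

\begin{defn}
Let $t=\log(1+X)$. We write $\Scal_\kbf$ for the class of $(\phi,\Gamma)$-modules $D$ over finite extensions of $\Q_p$ with Hodge--Tate weights $\kbf$ such that, after extending scalars,
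\[D[1/t]\cong\bigoplus\nolimits_a\Rcal(\alpha_a)[1/t]\]
for smooth characters $\alpha_a$ with pairwise distinct values $\alpha_a(\gamma)$.
\end{defn}

A Galois representation whose $(\phi,\Gamma)$-module lies in $\Scal_\kbf$ is crystabelline of weight $\kbf$, by \cite{Ber}.

\begin{prop}\label{preserve}
Let $D$ be aligned over $A_n$, with $n$ large enough for $\Phi_\nu D$ to be defined, and let $y$ be a classical point. If $D_y\in\Scal_\kbf$, then $(\Phi_\nu D)_y\in\Scal_\kbf$.
\end{prop}
\begin{proof}
Write the projector onto $D_{\eta,y}$ in the basis of $D_y[1/t]$ given by the $\Rcal(\alpha_a)$. Its entries are meromorphic functions on $\Omega_y$, on which $\gamma$ acts by the roots of unity $\alpha_a(\gamma)/\alpha_b(\gamma)$. They are killed by the Lie algebra of $\Gamma$, which acts by $t(1+X)\,d/dX$. The space $\Omega_y$ is an annulus with disjoint open discs removed, so it is geometrically connected. Hence the entries are constant, and those off the diagonal are zero. Therefore
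\[(\Phi_\nu D)_y[1/t]\cong\bigoplus\nolimits_a\Rcal(\alpha_a\nu_{\eta(a),y})[1/t]\]
for suitable exponents $\eta(a)$. The new characters are smooth and have the same values at $\gamma$. Finally, near any zero of $t$ the modules $D_y$ and $(\Phi_\nu D)_y$ are isomorphic, equivariantly for an open subgroup of $\Gamma$. So they have the same Hodge--Tate weights.
\end{proof}

\section{Application of the eigencurve}

In this section $\chi_1,\chi_2:\Pcal\to1+u\Ocal_E$ are characters such that $\eta_1=\chi_1(\tau)$ and $\eta_2=\chi_2(\tau)$ are distinct elements of $(1+u)^{\Z_p}$. Since $\Pcal$ is free of rank $2$, there is a unique non-split extension $\Ecal$ of $\chi_2$ by $\chi_1$, up to isomorphism.

\subsection{Twists that converge to a split representation}

\begin{prop}\label{return}
There are absolutely irreducible representations $V_j:\Pcal\to\GL_2(\Ocal_E)$, with $V_j(\tau)$ diagonal, such that $V_j\to\chi_1\oplus\chi_2$ and
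\[\Dbf(V_j)\cong\Phi_{\nu_j}\Dbf(\Ecal)\]
for pairs $\nu_j=(\nu_{1,j},\nu_{2,j})$ of tame $E$-valued characters with $|\nu_{1,j}(p)|\neq1$.
\end{prop}
\begin{proof}
\emph{Step 1: an estimate on the eigencurve.}
Fix a definite quaternion algebra over $\Q$ split at $p$ and a sufficiently small tame level. In weight $2$, passing to Iwahori level at $p$ multiplies the dimension of the space of forms by $p+1>2$. So there is a $p$-new, hence ordinary, form.

Let $T$ be the coordinate of \cite{LWX} on the weight disc belonging to the square of the Teichm\"uller character. Put $n_j=p^j(p-1)$. By \cite[Theorem 1.3]{LWX}, applied to the piece called $X_{p^j}$ there, the spectral curve has a non-empty open and closed part over the annulus $0<v_p(T)<1$ on which
\[v_p(a_p)=n_j\,v_p(T).\]
This part is finite flat over the annulus, of degree at most a constant $e$ independent of $j$. Let $Z_j$ be an irreducible component of the reduced eigencurve above it.

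Let $\tr$ be the Galois pseudo-character on $Z_j$, restricted to $\Gcal$. Let $\delta_1$ be the unramified character with $\delta_1(p)=a_p$, and put $\delta_2=\det/\delta_1$. We normalize $\tr$ so that $\delta_2|_{\Z_p^\times}$ is the inverse of $x$ times the weight character, where $x$ denotes the identity character. At every point there is a non-zero map $\Rcal(\delta_1)\to\Dbf(V)$ to the module of the associated representation, by \cite[Theorem 6.3]{Kis1} and \cite{Ch1}.

Consider the $n_j$ weights at which $1+T$ is a primitive $p^{j+1}$-th root of unity. There $v_p(T)=1/n_j$, so $v_p(a_p)=1$, and the Sen weights are $0$ and $-1$. At all points above these weights $V$ is reducible, with semisimplification $\delta_1x^{-1}\oplus\delta_2x$. Indeed, the saturation of $\Rcal(\delta_1)$ is $\Rcal(\delta_1x^{-1})$ or $\Rcal(\delta_1)$. In the first case it is \'etale. In the second case $V$ is crystabelline with equal Newton and Hodge polygons. Hence the functions
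\begin{equation}\label{functions}
\tr(\tau)-\gamma^{-1}-\gamma\delta_2(\gamma),\qquad \tr(g\tau^ig'\tau^{-i})-\tr(gg')\quad(g,g'\in\Gcal,\ i=1,2)
\end{equation}
vanish at all these points. They are bounded by $1$.

Let $f$ be one of them, and let $c\neq0$ be a non-leading coefficient of its characteristic polynomial over the annulus. Let $w(s)$ be the Gauss valuation of $c$ on the circle $v_p(T)=s$. This function is concave and non-negative on $(0,1)$, and its slope drops by at least $n_j$ at $s_0=1/n_j$. If $\lambda$ is its left slope at $s_0$, then
\[w(s_0)\geq\lambda s_0\qquad\text{and}\qquad w(s_0)+(\lambda-n_j)(1-s_0)\geq0.\]
These give $w(s_0)\geq(n_j-1)s_0$, and by concavity $w(s)\geq(n_j-1)s$ for $s\leq s_0$. Therefore
\begin{equation}\label{small}
|f|\leq|T|^{(n_j-1)/e}\qquad\text{where }v_p(T)\leq1/n_j.
\end{equation}

\emph{Step 2: passage to characteristic $p$.}
The functions bounded by $1$ on the annulus form the complete noetherian local ring $\Z_p[\![T,p/T]\!]$. The function $a_p$ and the values of $\tr$ generate a finite algebra over it, of generic degree at most $e$. So they are defined on a finite cover of a pseudorigid neighborhood of the point $\Fbb_p(\!(T)\!)$; compare the extended eigencurve of \cite{AIP,JN}. Choose a point above $\Fbb_p(\!(T)\!)$. It has degree at most $e$. Reducing characteristic polynomials modulo $p$ shows that (\ref{small}) and $|a_p|=|T|^{n_j}$ hold there.

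The representation at this point is trianguline with parameters $(\delta_1,\delta_2)$. This is a result of \cite{Bel2}, and we recall the argument. On a normal finite cover of our curve, $\tr$ is the trace of a family of representations. By (B3) the existence of a non-zero map from $\Rcal(\delta_1)$ is a Zariski-closed condition, so such a map exists at our point. By Corollary \ref{nonsplit}(ii) it is saturated. As $|a_p|\neq1$, the same corollary shows that the representation is absolutely irreducible.

Embed $\Fbb_p(\!(T)\!)$ in $E$ so that $\delta_2(\gamma)\mapsto\eta_2/\eta_1$, and tensor with $\chi_1$. We obtain absolutely irreducible representations $V_j'$ with non-split sequences
\[0\longrightarrow\Rcal(\chi_1\nu_{1,j}')\longrightarrow\Dbf(V_j')\longrightarrow\Rcal(\chi_2\nu'_{2,j})\longrightarrow0.\]
The $\nu'_{i,j}$ are tame, and $v(\nu'_{1,j}(p))=-v(\nu'_{2,j}(p))$ is a positive integer. All of this is defined over extensions of $E$ of bounded degree.

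\emph{Step 3: convergence.}
By (\ref{small}) the functions (\ref{functions}) tend to $0$ uniformly in $g,g'$. In particular the eigenvalues of $V'_j(\tau)$ tend to $\eta_1,\eta_2$. Let $\theta$ be their ratio, and let $b(g),c(g)$ be the off-diagonal entries of $V'_j(g)$ in an eigenbasis. Then
\[\tr(g\tau^ig'\tau^{-i})-\tr(gg')=(\theta^{-i}-1)\,b(g)c(g')+(\theta^i-1)\,c(g)b(g').\]
As $(\eta_1/\eta_2)^2\neq1$, the cases $i=1,2$ show that $b(g)c(g')\to0$ uniformly. Rescale the basis so that $b$ and $c$ both tend to $0$. The matrices are then integral, and we may keep their entries of bounded degree over $E$.

The elements of $\Ocal_C$ of bounded degree over $E$ form a compact set, and $\Gcal$ is topologically finitely generated. So a subsequence of the $V'_j$ converges to a sum of two characters with exponents $\eta_1,\eta_2$, defined over a finite extension of $E$. The reductions are eventually constant. Hence this is a convergent sequence of points of an affinoid family, cut out of the generic fiber of a deformation ring.

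\emph{Step 4: normalization.}
Write $\nu'_{i,j}(p)$ as a power of $u$ times a unit $w_{i,j}$. We may assume that the $w_{i,j}$ converge as well. Twist the family by the unramified characters $p\mapsto w_i^{-1}$, where $w_1,w_2$ are additional parameters of the base. By Lemma \ref{open}, the corresponding twists $V''_j$ of the $V_j'$ are Galois for large $j$, and they converge to a sum of two characters.

The parameters of $\Dbf(V''_j)$ are $E$-valued. Twisting back to $(\chi_1,\chi_2)$ gives a non-split extension, which is $\Dbf(\Ecal)$ by (B2). So $\Dbf(V_j'')$ is the scalar extension of a twist of $\Dbf(\Ecal)$ defined over $E$. That twist is Galois, being a direct summand of the restriction of scalars of $\Dbf(V''_j)$. Thus $V''_j$ is defined over $E$, and so are the eigenvalues of $\tau$ for large $j$. In suitably scaled eigenbases over $E$, the $V_j''$ converge to $\chi_1\mu_1\oplus\chi_2\mu_2$ with $\mu_1,\mu_2$ tame and $E$-valued. Twisting once more, by $(\mu_1^{-1},\mu_2^{-1})$, and diagonalizing $\tau$ gives the $V_j$. They are absolutely irreducible by Corollary \ref{nonsplit}(ii).
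\end{proof}

\subsection{Variation of an extension class}\label{secvar}
Fix a sequence $V_j$ as in Proposition \ref{return}. Let $\chi_3:\Pcal\to1+u\Ocal_E$ be a character with $\eta_3=\chi_3(\tau)\in(1+u)^{\Z_p}$ different from $\eta_1$ and $\eta_2$. For $\eta$ in a small closed disc $\Dbb$ around $\eta_3$, define $\chi_\eta$ by $\tau\mapsto\eta$ and $\sigma\mapsto\chi_3(\sigma)$. Let $\Ecal_\eta$ be the extension of $\chi_\eta$ by $\chi_1$ in which $\tau$ is diagonal and $\sigma$ has off-diagonal entry $1$. We take $\Dbb$ so small that it contains neither $\eta_1$ nor $\eta_2$, that the twists of this family are defined over $\Dbb$, and that $N(\eta/\eta_1)\subset\Delta$ for $\eta\in\Dbb$.

Twist $\Dbf(\Ecal_\eta)$ by $\nu_{1,j}$ at the exponent $\eta_1$ and trivially at $\eta_3$. Then push the result forward along $\Rcal(\chi_1\nu_{1,j})\to\Dbf(V_j)$. By (B2) we get an extension of $\chi_\eta$ by $V_j$ over $\Dbb$. For large $j$ it has a unique $\tau$-equivariant splitting. So it is described by the off-diagonal column of $\sigma$, which we denote by
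\[c_j\in\Ocal(\Dbb)^2.\]

\begin{prop}\label{variation}
The vector $c_j$ vanishes nowhere on $\Dbb$. Every disc around $\eta_3$ contains a point $\eta'$ such that $\|c_j(\eta_3)\|/\|c_j(\eta')\|\to0$.
\end{prop}
\begin{proof}
The twist of $\Dbf(\Ecal_\eta)$ is non-split by Corollary \ref{nonsplit}(i), as it is unchanged on $\Delta$. By Lemma \ref{gamma} there is no non-zero map $\Rcal(\chi_\eta)\to\Rcal(\chi_2\nu_{2,j})$. So the pushforward is non-split, which is the first claim.

Choose $\eta'\in E$ in the given disc with $\eta'\notin(1+u)^{\Q_p}$. Then $N(\eta'/\eta_1)$ is disjoint from $N$. Fix a fundamental annulus $J$, with $r$ small, whose boundary misses $\Delta$. Then $\Delta\cap J$ lies on one circle. Choose $\epsilon$ so that
\[B=N_\epsilon(1+u)\qquad\text{and}\qquad B'=N_\epsilon(\eta'/\eta_1)\]
lie in $\Delta$ and $B'$ is at distance $\epsilon_0>\epsilon$ from $N$.

Let $V$ vary over a small neighborhood of $\chi_1\oplus\chi_2$. Choose a basis $b_1,b_2$ of $\Dbf(V)$ on $J$ lifting the standard basis of $\Rcal(\chi_1)\oplus\Rcal(\chi_2)$. For $\eta\in\{\eta_3,\eta'\}$, the extensions of $\chi_\eta$ by $V$ with columns $(1,0)$ and $(0,1)$ are given, as $\gamma$-modules, by cocycles $\beta_1,\beta_2\in\Dbf(V)|_J$. We choose them analytic in $V$ and such that $\beta_i\in\Ocal(J)b_i$ for $V=\chi_1\oplus\chi_2$. Let $\beta\in\Ocal(J)$ be the cocycle of $\Ecal_\eta$.

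Let $e_j\in\Dbf(V_j)$ be a $(\phi,\Gamma)$-eigenvector generating $\Rcal(\chi_1\nu_{1,j})$. We scale it so that on $\Delta\cap J$ it is the image of the standard basis of $\Rcal(\chi_1)$, up to a locally constant root of unity. This factor is $\gamma$-invariant and we suppress it. By the definition of $c_j$, there is a section $w$ of $\Dbf(V_j)$ on $\Delta\cap J$ with
\begin{equation}\label{cocycle}
\beta e_j=c_{j,1}(\eta)\beta_1+c_{j,2}(\eta)\beta_2+(\eta^{-1}\gamma-1)w.
\end{equation}

Take $\eta=\eta_3$ and restrict to $B$. The right hand side is a linear function of $(c,w)$. For $V=\chi_1\oplus\chi_2$ it is injective with closed image, by Lemma \ref{gamma} and Corollary \ref{nonsplit}(i). So it is bounded below uniformly for nearby $V$, and
\begin{equation}\label{upper}
\|c_j(\eta_3)\|\leq{\rm const}\cdot\|e_j\|_B.
\end{equation}

Let $h_j$ be the $b_1$-coordinate of $e_j$. On any fixed $\Gamma$-stable affinoid in $J$ that misses $N$, Lemma \ref{decomp} decomposes $\Dbf(V_j)$ for large $j$, and $e_j$ generates the summand of exponent $\eta_1$. Thus $h_j$ is a unit there and
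\begin{equation}\label{outside}
e_j=h_j\,(b_1+o(1)\,b_2).
\end{equation}
Now take $\eta=\eta'$ in (\ref{cocycle}), restrict to $B'$, project to this summand and divide by $e_j$. By Lemma \ref{gamma} and Corollary \ref{nonsplit}(i), $\beta$ has positive distance from the coboundaries on $B'$. Hence
\begin{equation}\label{lower}
\min\nolimits_{B'}|h_j|\leq{\rm const}\cdot\|c_j(\eta')\|.
\end{equation}

To compare the two bounds we count the zeros of $h_j$. By (\ref{outside}) on the boundary of $J$ we have $\phi(h_j)/h_j=\nu_{1,j}(p)(1+o(1))$. Since $|\nu_{1,j}(p)|\neq1$, the argument for Corollary \ref{nonsplit}(ii) shows that $h_j$ is not a unit on $J$. For any $\epsilon'>0$ and large $j$, all its zeros lie at distance $<\epsilon'$ from $N$. For fixed $g\in\Gamma$, the function $g(h_j)/h_j$ is within $o(1)$ of a root of unity on the set of points at distance $\geq\epsilon'$. As $\Gamma$ permutes the discs of $N_{\epsilon'}(1+u)$ transitively, they all contain the same number of zeros, hence at least one. Letting $\epsilon'\to0$, we see that the number $m_j$ of zeros in each disc of $B$ tends to infinity.

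For the same reason $h_j$ has the same norm on all discs of $B$. By (\ref{outside}) and the maximum principle this norm is $\|e_j\|_B$. Let $y\in B'$, and let $y'$ lie in a disc of $B$ nearest to $y$. Every zero $\xi$ of $h_j$ satisfies $|y'-\xi|\leq|y-\xi|$, and the zeros in that disc satisfy $|y'-\xi|\leq(\epsilon/\epsilon_0)|y-\xi|$. A unit has constant absolute value on the circle containing $B$ and $B'$. Therefore
\[\|e_j\|_B\leq(\epsilon/\epsilon_0)^{m_j}\min\nolimits_{B'}|h_j|.\]
Together with (\ref{upper}) and (\ref{lower}) this proves the proposition.
\end{proof}

\begin{cor}\label{vertical}
Apply a fixed element of $\GL_2(\Ocal_E)$ to the $c_j$, put $r_j=c_{j,2}/c_{j,1}$, and assume that $r_j(\eta_3)\to0$. Let $\epsilon\in|C^\times|$ with $\epsilon<1$. Then for large $j$ there are connected affinoids $K_j\subset\Dbb_C$ containing $\eta_3$, with diameters tending to $0$, such that $\max_{K_j}|r_j|=\epsilon$.
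\end{cor}
\begin{proof}
Fix a disc $\Dbb'$ around $\eta_3$. If $|r_j|\leq\epsilon$ on all of $\Dbb'$, then $c_{j,1}$ has no zero there and $\|c_j\|$ is constant on $\Dbb'$. The proposition excludes this for large $j$. Let $K_j$ be the connected component of $\eta_3$ in $\{\eta\in\Dbb'\mid|r_j(\eta)|\leq\epsilon\}$. As $\Dbb'$ is connected and different from $K_j$, the value $\epsilon$ is attained on $K_j$. Now let $\Dbb'$ shrink slowly with $j$.
\end{proof}

Dually, pulling back along $\Dbf(V_j)\to\Rcal(\chi_2\nu_{2,j})$ gives an extension of $V_j$ by $\chi_\eta$, described by a row vector. Proposition \ref{variation}, applied to $V_j^\vee$, shows that both results hold for this row vector too.

\section{The main theorem}

Until the last subsection we assume that the entries of $\kbf=(k_1,\dots,k_d)$ are not all equal.

\subsection{Null germs}
We write points of $Y$ as $\rho(\tau)=\diag(\eta_a)$ and $\rho(\sigma)=(x_{ab})$, in a basis $e_1,\dots,e_d$. Call $P\in Y(E)$ \emph{good} if the $\eta_a$ are distinct and $P$ defines a continuous representation of $\Pcal$. Center $A_n$ at a good point $P$. For large $n$ the universal matrices define a representation of $\Pcal$ over $A_n$. Indeed, in a basis lifted from a stable lattice of $P$, they reduce modulo $u$ to generators of a finite $p$-group.

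\begin{defn}
A germ of an analytic function on $Y_E$ at $P$ is \emph{null} if it is the reduction modulo $p$ of an element of some $A_n$ that vanishes at all classical points whose $(\phi,\Gamma)$-module lies in $\Scal_\kbf$. The null germs form an ideal $I_P$.
\end{defn}

A null germ at $P$ is null at all good points of a polydisc around $P$. Conjugation by a diagonal matrix over $E$ takes null germs to null germs. By a \emph{family through $P$} we mean a map from a smooth pointed $E$-affinoid to $Y_E$ that sends the base point to $P$.

\begin{lem}\label{transport}
Let $\rho$ and $\rho'$ be families through good points $P$ and $P'$, over the same base. Assume that $\Dbf(\rho)$ is aligned and that $\Dbf(\rho')\cong\Phi_\nu\Dbf(\rho)$ for some $E$-valued $\nu$. If $I_P$ vanishes on $\rho$, then $I_{P'}$ vanishes on $\rho'$.
\end{lem}
\begin{proof}
Lift $\nu$ to $\Lambda_n$ and twist the universal representation near $P$. By Lemma \ref{open} the result is a representation with fiber $P'$. Diagonalizing $\tau$ gives a map $\Psi$ from a neighborhood of $P$ to a neighborhood of $P'$, in mixed characteristic. By Proposition \ref{preserve} it preserves the points in $\Scal_\kbf$. So it pulls back null germs to null germs.

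The representations $\rho'$ and $\Psi(\rho)$ are isomorphic by (B2). As the eigenvalues of $\tau$ are distinct, $\rho'=s\Psi(\rho)s^{-1}$ for a diagonal matrix $s$ of analytic functions. Let $F\in I_{P'}$. For every diagonal matrix $s_0$ over $E$ near the value of $s$ at the base point, the germ $F(s_0\Psi(\cdot)s_0^{-1})$ is null at $P$, so it vanishes on $\rho$. These $s_0$ are Zariski-dense in a polydisc. So the same holds with $s_0$ as a variable, and $F(\rho')=0$.
\end{proof}

\subsection{A density result at the boundary}
Let $\Tcal$ be the set of diagonal points $\chi=\bigoplus\chi_a$ as in Theorem \ref{Thm2}. It is Zariski-dense in every polydisc of diagonal points around one of its elements.

For a partition $\Pi=(S,M,Q)$ of $\{1,\dots,d\}$, define $Y_\Pi\subset Y$ by the conditions
\[x_{ab}=0\quad\text{if $a\neq b$ and ($a\in Q$ or $b\in S$)}.\]
Equivalently, every index in $S$ gives a subrepresentation of rank one, and every index in $Q$ gives a quotient of rank one. The \emph{graph} of a point joins $a$ and $b$ if $x_{ab}\neq0$ or $x_{ba}\neq 0$.

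\begin{defn}
A point $P\in Y_\Pi(E)$ with diagonal part $\chi\in\Tcal$ is \emph{anchored over $\chi$} if $x_{ab}=0$ for all distinct $a,b\in M$, and every component of its graph meets $M$. If $M=\emptyset$ we require instead that the graph be connected.
\end{defn}

An anchored point is triangular for a suitable order of the indices. So it is good, and $\Dbf(P)$ is aligned with exponents $\eta_a$.

\begin{prop}\label{induction}
Let $m\in\{0,2,3,\dots,d\}$ and $\chi\in\Tcal$. There are a partition $\Pi$ with $|M|=m$ and a point $P\in Y_\Pi(E)$, anchored over $\chi$, such that $I_P$ vanishes on $Y_\Pi$.
\end{prop}
\begin{proof}
\emph{The case $m=0$.} Let $S$ be the set of $a$ for which $k_a$ is maximal, and let $Q$ be its complement. Both are non-empty. Let $P$ have $x_{ab}=1$ for all $a\in S$ and $b\in Q$. Let $F\in A_n$ vanish on $\Scal_\kbf$.

Consider a point $P'\in Y_\Pi(E)$ near $P$ with diagonal part in $\Tcal$, say $\eta_a=(1+u)^{\lambda_a}$. Lift it to $Y_\Pi(\Lambda_{n'})$, for $n'$ large, with $\eta_a=\gamma^{k_a}(1+u)^{\lambda_a}$. Specialize at $u=\zeta-1$, where $\zeta$ is a root of unity of large $p$-power order. We get an extension of sums of de Rham characters with distinct values $\zeta^{\lambda_a}$ of their smooth parts at $\gamma$. The weights of the subrepresentation exceed those of the quotient. For a de Rham character of positive weight with ramified smooth part one has $H^1_e=H^1$. So the extension splits after inverting $t$, and it lies in $\Scal_\kbf$.

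Thus the value of $F$ on the lift vanishes at all these $\zeta-1$. An element of $\Lambda_{n'}$ that is non-zero modulo $p$ becomes a unit after shrinking. Hence $F(P')=0$. As the points $P'$ are Zariski-dense, $I_P$ vanishes on $Y_\Pi$.

\medskip
Now assume the statement for some $m<d$ and all $\chi$, and put $m'=\max(2,m+1)$. Suppose that it fails for $m'$ and some $\chi^0\in\Tcal$.

\emph{Step 1: leading coefficients and the choice of $\chi$.}
For a partition $\Pi'=(S',M',Q')$ with $|M'|=m'$, call an anchored point \emph{normalized} if its entries are integral and every index is joined to $M'$ by a path of entries of absolute value $1$. The normalized points over $\chi^0$ form a compact set. By our assumption they are covered by finitely many polydiscs $U$, centered at such points, each carrying a null function $F$ whose restriction to $Y_{\Pi'}$ is not zero. The same polydiscs cover the normalized points over any $\chi$ close to $\chi^0$.

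Take such a triple $(\Pi',U,F)$ and an ordered pair $B=(i,i')$ of distinct elements of $M'$. Put $L=M'\setminus B$. Write
\[x=x_{ii'},\qquad y=x_{i'i},\qquad v_a=(x_{ia},x_{i'a})\quad\text{for }a\in L\cup Q'.\]
Let $v_L=(v_l)_{l\in L}$, and let $z$ denote the off-diagonal entries of the $L\times L$ block. The coordinates $x,y,z,v_L$ vanish at the center of $U$. We take leading terms of $F|_{Y_{\Pi'}}$ three times:
\begin{itemize}
\item $F_0$ is the non-zero homogeneous part of lowest degree in $v_L$;
\item $G$ is the coefficient in $F_0$ of the lexicographically least monomial in $z$ that occurs;
\item $H$ is the coefficient in $G$ of $x^\alpha y^{\alpha'}$, where first $\alpha'$ and then $\alpha$ is minimal among the monomials that occur.
\end{itemize}
We make the same construction with rows and columns interchanged. This gives finitely many non-zero functions $H$. Choose $\chi\in\Tcal$ close to $\chi^0$ such that none of them becomes identically zero when the diagonal part is set equal to $\chi$.

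\emph{Step 2: a sequence of twists.}
Let $\Pi=(S,M,Q)$ and $P$ be given by the induction hypothesis at $\chi$. As $P$ is anchored and $m<d$, there is a pair $B=(i,i')$ with $x_{ii'}(P)\neq0$ of one of three kinds:
\[\text{(a) }M=\emptyset,\ i\in S,\ i'\in Q;\qquad\text{(b) }i\in M,\ i'\in Q;\qquad\text{(c) }i\in S,\ i'\in M.\]
Case (c) is obtained from (b) by interchanging rows with columns and subobjects with quotients, so we treat (a) and (b). Put $\Pi'=(S\setminus B,\,M\cup B,\,Q\setminus B)$. In case (a) the set $L$ is empty, and we also put $v_a=(x_{ai},x_{ai'})$ for $a\in S'$. Let $\Sigma$ be the set of indices $a$ for which $v_a$ is now defined.

The representation $P$ has a filtration with graded pieces indexed by $S'\cup L$, $B$ and $Q'$. The middle piece is the non-split extension of $\chi_{i'}$ by $\chi_i$. Take $V_j$ and $\nu_j$ from Proposition \ref{return} for these two characters, and let $\nu_j$ be trivial at the other exponents. The off-diagonal entries $x_j,y_j$ of $V_j(\sigma)$ are non-zero and $x_jy_j\to0$. We rescale the basis so that
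\begin{equation}\label{scales}
x_j\to0\qquad\text{and}\qquad y_j/x_j^n\to0\ \text{ for every }n.
\end{equation}
For $a\in\Sigma$, let $c_{j}^a$ be the column or row vector of section \ref{secvar} attached to $\chi_3=\chi_a$.

By (B2), $\Phi_{\nu_j}\Dbf(P)=\Dbf(P_j)$ for a representation $P_j$. For large $j$ we regard $P_j$ as a good point with $B$-block $V_j$. By exactness it lies in $Y_{\Pi'}$, and its subrepresentation on $S'\cup L$ is that of $P$. So $v_L=0$ and $z=0$ at $P_j$. For $a\in Q'$, the subquotient of $P$ on $B\cup\{a\}$ is pushed forward from an extension of $\chi_a$ by $\chi_i$. Hence $v_a(P_j)$ is a multiple of $c_j^a(\eta_a)$. The dual statement holds for $a\in S'$ in case (a). Finally, every component of the graph of $P_j$ meets $M'$. Otherwise it would give a direct summand of $P_j$, and hence of $P$, with indices outside $M'$.

We now scale the basis vectors outside $B$. First scale those in $L$ so that the $L\times B$ block tends to $0$. Then treat the indices of $S'\cup Q'$ one at a time, always choosing one that is joined to an index already treated. Such an index has off-diagonal entries only in its row, or only in its column. So we can scale it to make the largest entry joining it to the treated indices of absolute value $1$.

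After passing to a subsequence, $P_j$ converges to a normalized point $P_\infty$ over $\chi$. This point lies in one of our polydiscs $U$, and $F\in I_{P_j}$ for large $j$. Let $F_0,G,H$ be attached to $(\Pi',U,F)$ and $B$.

\emph{Step 3: an identity for $G$.}
Fix a large $j$. Define a smooth family $\rho'$ through $P_j$ in $Y_{\Pi'}$ as follows. The $B$-block is $V_j$, the entries $x_{aa}$ are constant, $v_L=0$, and
\[v_a=s_a\,c_j^a(\eta_a)\qquad\text{for }a\in\Sigma\setminus L.\]
The scalars $s_a$, the $\eta_a$ with $a\notin B$, and all remaining coordinates of $Y_{\Pi'}$, including $z$, are free parameters.

By Lemma \ref{open} the inverse twist of $\rho'$ is a family $\rho$ through $P$. We claim that $\rho$ lies in $Y_\Pi$. The rank one subobjects indexed by $S'$ and quotients indexed by $Q'$ are preserved by twisting. For $a\in Q'$ the class $c^a_j$ dies under $\Dbf(V_j)\to\Rcal(\chi_{i'}\nu_{2,j})$. So this rank one module is a quotient of $\Dbf(\rho')$, and $\chi_{i'}$ is a quotient of $\rho$. In case (a) the dual argument shows that $\chi_i$ is a subrepresentation of $\rho$. This proves the claim. The subrepresentation $V^0$ on $S'\cup L$ is also preserved, so $x_{il}=0$ on $\rho$ for $l\in L$.

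Introduce parameters $w=(w_l)_{l\in L}$, and let $\rho_w$ be obtained from $\rho$ by setting $x_{il}=w_l$. This family still lies in $Y_\Pi$. Its twist is a family $\rho'_w$ in $Y_{\Pi'}$, and we choose its basis so that $\rho'_0=\rho'$. By Lemma \ref{transport} and the induction hypothesis, $F(\rho'_w)=0$. Write
\[v_L(\rho'_w)=\sum\nolimits_lw_l\,v^{(l)}+O(w^2).\]
The terms of lowest degree in $w$ show that $F_0$ vanishes at $v_L=\sum w_lv^{(l)}$, with the other coordinates given by $\rho'$. Since the entries of $z$ are among the free parameters of $\rho'$, the same holds for $G$ along $z=0$.

We compute $v^{(l)}$ along $z=0$. Put $w_l=\varepsilon$ with $\varepsilon^2=0$, and set the other $w$'s to zero. This gives a first order deformation $V_\varepsilon$ of the space $V$ of $\rho$. The subquotient $(V^0+\varepsilon V)/\varepsilon V^0$ of $V_\varepsilon$ is an extension of $V^0$ by $V/V^0$. Its off-diagonal block is the elementary matrix at $(i,l)$. So it is obtained from $\Ecal_{\eta_l}$ by pulling back along $V^0\to\chi_{\eta_l}$ and pushing forward along $\chi_i\to V/V^0$. The same construction for $\rho'_w$ gives the extension with off-diagonal block $v^{(l)}$. Twisting commutes with all these operations. Hence the only non-zero column of $v^{(l)}$ is the $l$-th one, and it is a unit times $c_j^l(\eta_l)$.

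We have shown that, near $P_j$,
\begin{equation}\label{identity}
G=0\quad\text{if the $B$-block is $V_j$ and $v_a$ is a multiple of $c_j^a(\eta_a)$ for all $a\in\Sigma$.}
\end{equation}
Here $x_{aa}=\chi_a(\sigma)$ for $a\notin B$, and the other variables of $G$ are free.

\emph{Step 4: the contradiction.}
Passing to a subsequence, we may assume that for each $a\in\Sigma$ the line spanned by $c_j^a(\chi_a(\tau))$ converges in $\mathbb P^1(E)$. Change the coordinates of $v_a$ by an element of $\GL_2(\Ocal_E)$ so that the limit is the first axis, and substitute $v_a=s_a\cdot(1,r_a)$. Then $P_\infty$ is given by $r_a=0$ and certain values of the $s_a$. The condition in (\ref{identity}) becomes $r_a=r_j^a(\eta_a)$, with $r^a_j$ as in Corollary \ref{vertical}. Fix a polydisc around $P_\infty$ in the new coordinates on which $G$ converges.

Let $H_\chi$ be $H$ with the diagonal part set equal to $\chi$. By the choice of $\chi$ it is a non-zero power series in the $r_a$ and in the remaining coordinates $q$, centered at $P_\infty$. Choose small radii $\epsilon_a$ for the $r_a$, and radii for the coordinates $q$, all in $|C^\times|$, at which a single monomial of $H_\chi$ strictly dominates. Then $|H_\chi|$ is a positive constant on the set of points with these absolute values.

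Apply Corollary \ref{vertical} with $\epsilon_a$ to get connected affinoids $K_j^a$. By analytic continuation, (\ref{identity}) holds for all $\eta_a\in K_j^a$ and all $q$ in the polydisc. Choose $\eta_a\in K^a_j$ with $|r^a_j(\eta_a)|=\epsilon_a$, and choose $q$ with the prescribed absolute values. For $a\notin B\cup\Sigma$ keep $\eta_a=\chi_a(\tau)$. We obtain points $P'_j$ with $G(P_j')=0$, whose diagonal parts tend to $\chi$. By (\ref{scales}),
\[0=\frac{G(P'_j)}{x_j^{\alpha}y_j^{\alpha'}}=H(P'_j)+o(1)=H_\chi(P'_j)+o(1).\]
This is impossible, since $|H_\chi(P'_j)|$ is a positive constant.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
For $m=d$ we have $Y_\Pi=Y$, and the only anchored point over $\chi$ is $\chi$. So $I_\chi=0$ by Proposition \ref{induction}. An element of $A_n$ that vanishes on $\Scal_\kbf$ is therefore divisible by $p$, and the quotient again vanishes on $\Scal_\kbf$. Elements of $A_n$ are series in $u^{\pm1}$ and $z$ with coefficients in $W$, so $\bigcap_mp^mA_n=0$.
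\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Write $\bar\rho=\bigoplus\bar\chi_a$ and $R=R^\square_{\bar\rho}$. As $\Q_p$ contains no non-trivial $p$-th root of unity, $R$ is $W$-flat and both $R$ and $R/p$ are domains, by \cite{BIP1}. Fix $\chi\in\Tcal$. The characters $\bar\chi_a$ are tame, and we let $\nu$ be the family of their Teichm\"uller lifts.

Assume that the entries of $\kbf$ are not all equal. Twist the universal representation near $\chi$ by $\nu$. By Lemma \ref{open} we get a representation $\rho^\sharp$ over some $A_n$ with fiber $\bigoplus\chi_a\bar\chi_a$. After shrinking it is integral and congruent to $\bar\rho$ modulo $u$, so it defines a map $R\to A_n$. The same is true of $g\rho^\sharp g^{-1}$ for $g\in1+uM_d(W[\![u]\!])$.

Suppose that $f\in R$ is non-zero and vanishes at all crystabelline points of weight $\kbf$. We may assume that $f\notin pR$. By Proposition \ref{preserve}, the function $f(g\rho^\sharp g^{-1})$ vanishes at the points of $A_n$ in $\Scal_\kbf$. As $I_\chi=0$, it is zero modulo $p$. The reductions of these $g$ are Zariski-dense near $1$. So in characteristic $p$ the same holds with $g$ as a variable.

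Let $\mathfrak X$ be the rigid generic fiber over $E$ of $(R/p)[\![u]\!]$, and let $y\in\mathfrak X$ be the point $\bigoplus\chi_a\bar\chi_a$. Near $y$, the inverse twist of the universal representation is, after diagonalizing $\tau$, a family through $\chi$. So the universal representation near $y$ is a pullback of $g\rho^\sharp g^{-1}$, with $g(y)=1$. Hence $f=0$ in $\Ocal_{\mathfrak X,y}$. But $R/p\to\Ocal_{\mathfrak X,y}$ is flat by \cite[Lemma 7.1.9]{dJ}, and so it is injective. This contradiction proves density.

Conversely, let the entries of $\kbf$ be equal. A crystabelline representation of weight $\kbf$ is then, up to a Tate twist, unramified over an abelian extension. So inertia acts through an abelian group, which is a closed condition on $\Spec R$. It fails at the $\Ocal_E$-point obtained from $y$ by inserting a non-split extension of $\chi_2\bar\chi_2$ by $\chi_1\bar\chi_1$, scaled to vanish modulo $u$. As $R$ is a $W$-flat domain, the condition defines a proper closed subset of $\Spec R[1/p]$.
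\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
The first claim is Theorem \ref{Thm1} for $\kbf=(1,\dots,1,0,\dots,0)$. So the kernels of these points have intersection zero in $R^\square_{\bar\rho}$. This ring is profinite, so every open ideal contains a finite intersection of these kernels. The quotient by such an intersection is the required reduced finite flat $W$-algebra.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIP} F.~Andreatta, A.~Iovita, V.~Pilloni, \emph{Le halo spectral}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem{Bar} R.~Bartlett, \emph{Irreducibility of some crystalline loci with irregular Hodge--Tate weights}, arXiv:2311.11989.

\bibitem{Bel1} R.~Bellovin, \emph{Galois representations over pseudorigid spaces}, J. Th\'eor. Nombres Bordeaux 35 (2023), arXiv:2002.06687.

\bibitem{Bel2} R.~Bellovin, \emph{Cohomology of $(\varphi,\Gamma)$-modules over pseudorigid spaces}, Int. Math. Res. Not. (2024), 2999--3051.

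\bibitem{Ber} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).

\bibitem{BIP1} G.~B\"ockle, A.~Iyengar, V.~Pa\v{s}k\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi 11 (2023).

\bibitem{BIP2} G.~B\"ockle, A.~Iyengar, V.~Pa\v{s}k\=unas, \emph{Zariski density of crystalline points}, Proc. Natl. Acad. Sci. USA 120 (2023).

\bibitem{Ch1} G.~Chenevier, \emph{Une correspondance de Jacquet--Langlands $p$-adique}, Duke Math. J. 126 (2005).

\bibitem{Ch2} G.~Chenevier, \emph{Sur la densit\'e des repr\'esentations cristallines de ${\rm Gal}(\bar\Q_p/\Q_p)$}, Math. Ann. 355 (2013).

\bibitem{CC} F.~Cherbonnier, P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998).

\bibitem{Col} P.~Colmez, \emph{Repr\'esentations triangulines de dimension $2$}, Ast\'erisque 319 (2008).

\bibitem{dJ} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).

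\bibitem{EP} M.~Emerton, V.~Pa\v{s}k\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. 7 (2020).

\bibitem{HS} E.~Hellmann, B.~Schraen, \emph{Density of potentially crystalline representations of fixed weight}, Compos. Math. 152 (2016).

\bibitem{JN} C.~Johansson, J.~Newton, \emph{Extended eigenvarieties for overconvergent cohomology}, Algebra Number Theory 13 (2019).

\bibitem{KL} K.~Kedlaya, R.~Liu, \emph{On families of $(\varphi,\Gamma)$-modules}, Algebra Number Theory 4 (2010).

\bibitem{Kis1} M.~Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).

\bibitem{Kis2} M.~Kisin, \emph{Deformations of $G_{\Q_p}$ and $\GL_2(\Q_p)$ representations}, Ast\'erisque 330 (2010).

\bibitem{LWX} R.~Liu, D.~Wan, L.~Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017).

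\bibitem{Nak} K.~Nakamura, \emph{Zariski density of crystalline representations for any $p$-adic field}, J. Math. Sci. Univ. Tokyo 21 (2014).

\end{thebibliography}

\end{document}
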